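\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\acs}{\mathfrak{a}_{\mathbb C}^\ast}
\newcommand{\mc}{\mathcal}
\newcommand{\Coh}{\mathbb{H}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[Discreteness of Ruelle-Taylor resonances]{A short proof of the discreteness of Ruelle-Taylor resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedes Bonthonneau, Guillarmou, Hilgert and Weich proved that the joint resonances of an Anosov action of $\R^\kappa$ form a discrete set, have finite dimensional Koszul cohomology, and are the Taylor spectrum of a Fredholm complex. We give a short proof of this theorem, including the case of vector bundles. It uses no escape function, no calculus of variable order and no microlocal parametrix for the complex. The analysis is reduced to one estimate for an averaged propagator on ordinary Sobolev spaces.
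\end{abstract}

\maketitle

\section{Introduction}

The generator of a hyperbolic flow is not elliptic, and its $L^2$-spectrum is not discrete. A discrete spectrum, the Ruelle resonances, appears when eigenfunctions are allowed to be distributions with singularities in one invariant subbundle of the cotangent bundle. An Anosov action of $\R^\kappa$ has $\kappa$ commuting generators, and one then asks for their joint spectrum. Guedes Bonthonneau, Guillarmou, Hilgert and Weich \cite{BGHW} showed that it is again discrete and of finite multiplicity, in the cohomological sense of Taylor \cite{Tay70}. Their proof uses escape functions, Sobolev spaces of variable order, two parametrices for the Koszul complex, and a perturbation argument in the spectral parameter.

The purpose of this article is to prove the same theorem without these constructions. Three observations make this possible.
\begin{enumerate}
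\item The Koszul complex is controlled by a single operator $R$, a smooth average of the action. The homotopy which shows this acts directly on distributions. So we need a Hilbert space only for $R$, and the action itself need not be bounded on it.
\item Such a space is defined by one pseudodifferential cutoff of order zero. On it, $R$ is the restriction of a $2\times2$ matrix of operators on $H^N\oplus H^{-N}$. The off-diagonal entries are compact and the diagonal entries have small essential norm.
\item The bounds on the diagonal entries also give a regularity statement, which identifies the generalized eigenspaces of $R$ intrinsically.
\end{enumerate}

\subsection{Statement of the main results}
Let $\fa\cong\R^\kappa$ act smoothly and locally freely on a closed Riemannian manifold $\M$. For $A\in\fa$, let $X_A$ be the corresponding vector field and $\varphi_A$ its time-one map. Let $E_0\subset T\M$ be the bundle spanned by the $X_A$. We assume that the action is \emph{Anosov}: for some $A_0\in\fa$ there are a continuous splitting $T\M=E_0\oplus E_u\oplus E_s$, invariant under $\varphi_{tA_0}$, and constants $C,\nu>0$ such that
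\begin{equation}\label{eq:anosov}
\|d\varphi_{tA_0}|_{E_s}\|+\|d\varphi_{-tA_0}|_{E_u}\|\leq Ce^{-\nu t},\qquad t\geq0.
\end{equation}
We fix the splitting. The \emph{positive Weyl chamber} $\W$ consists of all $A_0$ with this property, and we call $\nu$ a \emph{rate} for $A_0$. We denote by $E_u^*$ and $E_s^*$ the annihilators in $T^*\M$ of $E_0\oplus E_u$ and $E_0\oplus E_s$.

Let $E\to\M$ be a Hermitian vector bundle. An \emph{admissible lift} of the action is a family of commuting first order differential operators $\X_A$ on $E$, linear in $A\in\fa$, with $\X_A(fu)=(X_Af)u+f\X_Au$ for smooth functions $f$ and sections $u$. The \emph{scalar case} is $\X=X$ acting on functions. The spaces $C^\infty$, $L^p$, $H^r$ and $C^{-\infty}$ are spaces of sections of $E$, and we set
\[
V:=\{u\in C^{-\infty}\,|\,\WF(u)\subset E_u^*\},\qquad
C_{L^p}(A):=\limsup_{t\to+\infty}\frac1t\log\|e^{-t\X_A}\|_{\mc L(L^p)}.
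\]
Write $\Lambda^j=\Lambda^j\acs$ and $\Lambda=\bigoplus_j\Lambda^j$. Choose a basis $A_1,\dots,A_\kappa$ of $\fa$, with dual basis $e_1,\dots,e_\kappa$. For $\lambda\in\acs$ the Koszul differential on $C^{-\infty}\otimes\Lambda$ is
\[
d_{\X+\lambda}(u\otimes\omega):=\sum_{k=1}^\kappa(\X_{A_k}+\lambda(A_k))u\otimes(e_k\wedge\omega).
\]
Its square is zero. Every subspace $\mc V\subset C^{-\infty}$ therefore gives a complex
\[
\mc D(\mc V):=\{u\in\mc V\otimes\Lambda\,|\,d_\X u\in\mc V\otimes\Lambda\}
\]
with differential $d_{\X+\lambda}$, whose cohomology in degree $j$ we denote by $\Coh^j_\lambda(\mc V)$. Note that $\mc D(V)=V\otimes\Lambda$. As in \cite{BGHW}, $\lambda$ is a \emph{Ruelle-Taylor resonance} if $\Coh^j_\lambda(V)\neq0$ for some $j$. It is a \emph{joint Ruelle resonance} if the space of \emph{joint resonant states}
\[
\Coh^0_\lambda(V)=\{u\in V\,|\,(\X_A+\lambda(A))u=0\text{ for all }A\in\fa\}
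\]
is non-zero.

\begin{theorem}\label{thm:1}
Let $\X$ be an admissible lift of an Anosov action with positive Weyl chamber $\W$.
\begin{enumerate}[(i)]
\item $\Coh^j_\lambda(V)$ is finite dimensional for all $\lambda\in\acs$ and $0\leq j\leq\kappa$.
\item Every Ruelle-Taylor resonance is a joint Ruelle resonance.
\item A bounded subset of $\acs$ contains only finitely many resonances.
\item Every resonance satisfies $\Re\lambda(A)\leq C_{L^p}(A)$ for all $A\in\W$ and $1\leq p\leq\infty$. In the scalar case, $\Re\lambda(A)\leq0$ for all $A\in\W$.
\end{enumerate}
\end{theorem}

If $\mc V$ is a Hilbert space, we give $\mc D(\mc V)$ the graph norm of $d_\X$. The complex is called \emph{Fredholm} if its differential has closed range and its cohomology is finite dimensional.

\begin{theorem}\label{thm:2}
For each $N>0$ there is a Hilbert space $\mc H_N$, with continuous inclusions $C^\infty\subset\mc H_N\subset C^{-\infty}$, which has the following properties.
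\begin{enumerate}[(i)]
\item Smooth sections are dense in $\mc H_N$ and in $\mc D(\mc H_N)$.
\item If $A_0\in\W$ has rate $\nu$ and $\Re\lambda(A_0)>C_{L^2}(A_0)-\nu N$, then $d_{\X+\lambda}$ defines a Fredholm complex on $\mc D(\mc H_N)$, and $\Coh^j_\lambda(\mc H_N)\cong\Coh^j_\lambda(V)$ for all $j$.
\end{enumerate}
\end{theorem}

Thus, in this half-space, $-\X$ has no essential Taylor spectrum on $\mc H_N$, and its Taylor spectrum is the set of resonances of Theorem~\ref{thm:1}. The rate $\nu$ can be chosen locally uniformly in $A_0$, see Section~\ref{sec:anosov}. Together, the two theorems contain Theorems 1, 2 and 4 of \cite{BGHW}. We do not revisit the application to physical measures and mixing, \cite[Theorem 3]{BGHW}.

\subsection{Relation to previous results}
The statements above are due to \cite{BGHW}, which builds on the microlocal approach to Anosov flows of \cite{FS11,DZ16}. We know of no other proof for general Anosov actions; the applications in \cite{BGW,HWW,Hum} rely on that one. Joint resonances have since been studied for Euclidean buildings \cite{HKW}, Anosov representations \cite{BLW} and flag manifolds \cite{Mor}.

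Several of our ingredients come from earlier work. The averaged propagator, and the reduction of the complex to one of its generalized eigenspaces, appear in \cite[Sections 3.2 and 4.4]{BGHW}; see also \cite{BGW}. Quasi-compactness is used to control a Taylor spectrum in \cite{HKW} as well. Norms with two Sobolev exponents in two cones, and the resulting triangular form of the transfer operator, are due to Baladi and Tsujii \cite{BT07}. Our space $\mc B_N$ is a coordinate-free variant of theirs. Bounding an essential norm by Egorov's theorem follows Faure, Roy and Sj\"ostrand \cite{FRS08}. That discrete spectrum does not depend on the function space is a standard principle, see for instance \cite{BT08}. For Theorem~\ref{thm:2} we integrate a norm along the action, as Adam and Baladi \cite{AB} do for flows.

What we add is a way of combining these ideas in which the complex stays on $V$ and only $R$ is estimated. The link between the two is Lemma~\ref{lem:reg}. No result of the papers just mentioned is used in the proofs, which rely only on the textbook facts stated in Appendix~\ref{sec:tools}.

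\subsection{Outline of the article}
Section~\ref{sec:geom} describes how the action and its averages move covectors and wavefront sets. Section~\ref{sec:koszul} is algebraic and reduces the Koszul complex to a generalized eigenspace of $R$. Section~\ref{sec:main} contains the analysis and the proofs of both theorems.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{The action on covectors}\label{sec:anosov}
Fix a norm on $\fa$, and let $A_0\in\W$ have rate $\nu$. Since $\|d\varphi_{A}\|\leq e^{C|A|}$, the number $\nu/2$ is a rate for all elements close to $A_0$. The bundles $E_s$ and $E_u$ consist of the vectors $w$ such that $d\varphi_{tA_0}w\to0$ as $t\to+\infty$ and $t\to-\infty$ respectively. By commutativity they are invariant under every $\varphi_A$. Hence the lifts $\Phi_A:=(d\varphi_A^{-1})^T$ to $T^*\M$ preserve $E_u^*$, $E_s^*$ and
\[
\Sigma:=E_u^*\oplus E_s^*=\{\xi\in T^*\M\,|\,\xi(X_A)=0\text{ for all }A\in\fa\}.
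\]
We write $\xi=\xi_u+\xi_s$ for $\xi\in\Sigma$. Cones and wavefront sets are always taken in $T^*\M\setminus0$.

\begin{lemma}\label{lem:cones}
Let $\Gamma_u,\Gamma_s\subset\Sigma$ be closed cones with $\Gamma_u\cap E_s^*=\Gamma_s\cap E_u^*=\emptyset$. There is $C_0>0$ with the following property. If $T\geq0$, $\theta=C_0e^{-\nu T}$, $|A-TA_0|\leq1$, $\xi\in\Sigma$ and $\eta=\Phi_A\xi$, then
\begin{equation}\label{eq:cones}
|\eta_s|\leq\theta|\xi_s|,\qquad
|\xi|\leq\theta|\eta|\ \text{ if }\xi\in\Gamma_u,\qquad
|\eta|\leq\theta|\xi|\ \text{ if }\eta\in\Gamma_s.
\end{equation}
\end{lemma}
\begin{proof}
The bundles $E_u^*$ and $E_s^*$ are dual to $E_s$ and $E_u$ respectively. So \eqref{eq:anosov} gives $|\eta_s|\leq Ce^{-\nu T}|\xi_s|$ and $|\xi_u|\leq Ce^{-\nu T}|\eta_u|$. By compactness, $|\xi|\leq C|\xi_u|$ on $\Gamma_u$, $|\eta|\leq C|\eta_s|$ on $\Gamma_s$, and the projections of $\Sigma$ onto $E_u^*$ and $E_s^*$ are bounded.
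\end{proof}

\subsection{Averages of admissible lifts}
Put $U(A):=e^{-\X_A}$. Solving a linear differential equation along the orbits shows that $U(A)u(x)=G_A(x)u(\varphi_{-A}x)$, with linear isomorphisms $G_A(x):E_{\varphi_{-A}x}\to E_x$ smooth in $(A,x)$. Thus $U$ is a representation of $\fa$ which is locally bounded on each $L^p$ and strongly continuous on each $H^r$. In particular its norm on $H^r$ grows at most exponentially.

For a compactly supported complex measure $\mu$ on $\fa$, let $U(\mu):=\int U(A)\,d\mu(A)$. These operators act on $C^{-\infty}$, preserve each $H^r$, and commute with each other and with the $\X_A$. We identify $\psi\in C_c^\infty(\fa)$ with the measure $\psi\,dA$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\X_AU(\psi)=U(\partial_A\psi),\qquad A\in\fa.
\end{equation}

\begin{lemma}\label{lem:wf}
For $u\in C^{-\infty}$, and $\mu$ and $\psi$ as above,
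\[
\WF(U(\mu)u)\subset\bigcup_{A\in\supp\mu}\Phi_A(\WF(u)),\qquad
\WF(U(\psi)u)\subset\bigcup_{A\in\supp\psi}\Phi_A(\WF(u)\cap\Sigma).
\]
In particular $U(\mu)$ preserves $V$.
\end{lemma}
\begin{proof}
The first union is a closed cone. Let $P\in\Psi^0$ have wavefront set disjoint from it. The operators $P_A=U(-A)PU(A)$, $A\in\supp\mu$, have wavefront sets in a fixed closed cone disjoint from $\WF(u)$. Choose $Q\in\Psi^0$ with $\WF(Q)$ disjoint from the latter cone and $(1-Q)u$ smooth. Then
\[
PU(A)u=U(A)P_AQu+PU(A)(1-Q)u
\]
is bounded in $C^\infty$ for $A\in\supp\mu$. So $PU(\mu)u$ is smooth, which proves the first inclusion.

If $u\in H^r$, then $\X_A^kU(\psi)u\in H^r$ for all $k$ by \eqref{eq:ibp}. By elliptic regularity, $U(\psi)u$ has no wavefront set where $\xi(X_A)\neq0$. Hence $\WF(U(\psi)u)\subset\Sigma$, and the second inclusion follows from the first because $\Sigma$ is invariant.
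\end{proof}

\section{Koszul complex and averaged propagator}\label{sec:koszul}

Let $\psi\in C_c^\infty(\fa)$ and set
\[
R:=U(\psi),\qquad\hat\psi(\lambda):=\int_\fa e^{\lambda(A)}\psi(A)\,dA,\qquad
F_z:=\{u\in V\,|\,(z-R)^ku=0\text{ for some }k\}.
\]
Each $F_z$ is invariant under the $\X_A$ and the $U(\mu)$. A joint resonant state at $\lambda$ satisfies $U(A)u=e^{\lambda(A)}u$, so
\begin{equation}\label{eq:states}
\Coh^0_\lambda(V)\subset F_{\hat\psi(\lambda)}.
\end{equation}

\begin{prop}\label{prop:koszul}
Assume that $z=\hat\psi(\lambda)\neq0$ and $\dim F_z<\infty$. Let $F_z\subset\mc V\subset C^{-\infty}$ be a subspace invariant under all $U(\mu)$, such that $z-R$ is bijective on $\mc V/F_z$. Then the inclusion induces isomorphisms $\Coh^j_\lambda(F_z)\cong\Coh^j_\lambda(\mc V)$. These spaces vanish unless $\lambda$ is a joint Ruelle resonance.
\end{prop}
\begin{proof}
Write $d=d_{\X+\lambda}$. We use twice the following remark: if some map $dh+hd$ is bijective on a complex, then the complex is exact. Indeed, the induced map on cohomology is both bijective and zero.

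The contraction $\iota_A$ on $\Lambda$ satisfies
\begin{equation}\label{eq:cartan}
d\iota_A+\iota_Ad=\X_A+\lambda(A).
\end{equation}
The $t$-derivative of $e^{(1-t)\lambda(A)}U(tA)$ is $-e^{(1-t)\lambda(A)}U(tA)(\X_A+\lambda(A))$. Therefore
\begin{equation}\label{eq:homotopy}
z-R=dh+hd,\qquad h:=\int_\fa\int_0^1\psi(A)e^{(1-t)\lambda(A)}U(tA)\iota_A\,dt\,dA.
\end{equation}
The operator $h$ has the form $\sum_kU(\mu_k)\iota_{A_k}$. It preserves $F_z\otimes\Lambda$ and $\mc V\otimes\Lambda$, and by \eqref{eq:homotopy} also $\mc D(\mc V)$. So \eqref{eq:homotopy} holds on the quotient complex $\mc D(\mc V)/(F_z\otimes\Lambda)$, on which $z-R$ is injective by assumption.

It is also surjective. Any $f\in\mc D(\mc V)$ can be written $f=f_0+(z-R)u$ with $f_0\in F_z\otimes\Lambda$ and $u\in\mc V\otimes\Lambda$. Here $Ru\in\mc D(\mc V)$ by \eqref{eq:ibp}, so $u=z^{-1}(f-f_0+Ru)\in\mc D(\mc V)$. The quotient complex is thus exact, and the long exact sequence gives the isomorphisms.

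If $\lambda$ is not a joint Ruelle resonance, the joint eigenvalues of $\X+\lambda$ on $F_z$ are finitely many non-zero elements of $\acs$. Choose $A\in\fa$ on which none of them vanishes. Then $\X_A+\lambda(A)$ is invertible on $F_z$, since otherwise its kernel would contain a joint eigenvector. By \eqref{eq:cartan} the complex $F_z\otimes\Lambda$ is exact.
\end{proof}

\section{Discrete resonances via ordinary Sobolev spaces}\label{sec:main}

The goal of this section is to verify the assumptions of Proposition~\ref{prop:koszul}, first for $\mc V=V$ and then for a Hilbert space. Fix $B_s\in\Psi^0$, with scalar principal symbol taking values in $[0,1]$, such that $B_s$ and $B_u:=1-B_s$ satisfy
\[
\WF(B_s)\cap E_u^*=\emptyset,\qquad\WF(B_u)\cap E_s^*=\emptyset.
\]
For $N>0$ define the Hilbert space
\[
\mc B_N:=\{u\in H^{-N}\,|\,B_su\in H^N\},\qquad\|u\|_{\mc B_N}^2:=\|B_su\|_{H^N}^2+\|u\|_{H^{-N}}^2.
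\]
Since $B_sV\subset C^\infty$, every element of $V$ lies in $\mc B_N$ for all large $N$.

Let $A_0\in\W$ have rate $\nu$, and apply Lemma~\ref{lem:cones} to $\Gamma_s=\WF(B_s)\cap\Sigma$ and $\Gamma_u=\WF(B_u)\cap\Sigma$. Take any $T\geq0$ with $\theta=C_0e^{-\nu T}<1$, and any $\psi_0\in C_c^\infty(\fa)$ which is non-negative, has integral $1$ and is supported in the unit ball. We use the notation of Section~\ref{sec:koszul} with $\psi=\psi_0(\cdot-TA_0)$, and put
\[
M_p:=\sup_{|A-TA_0|\leq1}\|U(A)\|_{\mc L(L^p)},\qquad\rho_N:=M_2\theta^N.
\]
Then $\rho_N$ decreases to $0$ as $N\to\infty$, and, with $C$ independent of $T$,
\begin{equation}\label{eq:growth}
\hat\psi(\lambda)=e^{T\lambda(A_0)}\hat\psi_0(\lambda),\qquad
\|R\|_{\mc L(L^p)}\leq M_p\leq C\|U(TA_0)\|_{\mc L(L^p)}.
\end{equation}

\subsection{Essential norm of the averaged propagator}
We write $\|K\|_{\ess,\mc Y}$ for the distance from $K$ to the compact operators on a Banach space $\mc Y$.

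\begin{lemma}\label{lem:blocks}
The operator $B_sRB_u$ is smoothing, and for all $N>0$
\[
\|B_sR\|_{\ess,H^N}\leq\rho_N,\qquad\|RB_u\|_{\ess,H^{-N}}\leq\rho_N.
\]
\end{lemma}
\begin{proof}
As $\theta<1$, the inequalities \eqref{eq:cones} show that $\Phi_A(\Gamma_u)\cap\Gamma_s=\emptyset$ for $A\in\supp\psi$. So $B_sRB_u$ is smoothing by Lemma~\ref{lem:wf}.

Let $P,Q\in\Psi^0$ have scalar principal symbols $p,q$, and let $r\in\R$. We claim that
\begin{equation}\label{eq:ess}
\|PRQ\|_{\ess,H^r}\leq M_2\sup_{A\in\supp\psi}\ \sup_{\xi\in\Sigma\setminus0}|a_A(\xi)|,\qquad
a_A(\xi):=p(\Phi_A\xi)\,q(\xi)\,\frac{|\Phi_A\xi|^r}{|\xi|^r}.
\end{equation}
Let $D^r:H^r\to L^2$ be the isometry of Appendix~\ref{sec:tools}. By Egorov's theorem, the operator $U(-A)D^rPU(A)QD^{-r}$ lies in $\Psi^0$ and has principal symbol $a_A$. Composing on the left with $U(A)$ and using \eqref{eq:symbol}, we get
\[
\|PU(A)Q\|_{\ess,H^r}\leq M_2\sup_{\xi\neq0}|a_A(\xi)|.
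\]
By \eqref{eq:weak} and Fatou's lemma, this can be integrated against $\psi$. We obtain \eqref{eq:ess}, but with the supremum over all $\xi\neq0$. Now let $\chi\in\Psi^0$ have scalar principal symbol with values in $[0,1]$, and $\WF(1-\chi)\cap\Sigma=\emptyset$. Then $R(1-\chi)$ is smoothing by Lemma~\ref{lem:wf}, so replacing $Q$ by $\chi Q$ does not change the left side. Shrinking $\WF(\chi)$ to $\Sigma$ proves \eqref{eq:ess}, because $a_A(\xi)$ is continuous in $(A,\xi)$ and homogeneous of degree $0$.

For $(P,Q,r)=(B_s,1,N)$ and for $(P,Q,r)=(1,B_u,-N)$, \eqref{eq:cones} gives $|a_A|\leq\theta^N$ on $\Sigma$.
\end{proof}

\begin{prop}\label{prop:qc}
The operator $R$ is bounded on $\mc B_N$, and $\|R\|_{\ess,\mc B_N}\leq\rho_N$.
\end{prop}
\begin{proof}
The map $u\mapsto(B_su,u)$ is an isometry of $\mc B_N$ onto a closed subspace of $H^N\oplus H^{-N}$. Since $u=B_su+B_uu$,
\begin{equation}\label{eq:matrix}
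\begin{pmatrix}B_sRu\\Ru\end{pmatrix}=
\begin{pmatrix}B_sR&B_sRB_u\\R&RB_u\end{pmatrix}
\begin{pmatrix}B_su\\u\end{pmatrix}.
\end{equation}
The upper right entry is smoothing. The lower left entry is compact from $H^N$ to $H^{-N}$ by Rellich's theorem. So the matrix is bounded on $H^N\oplus H^{-N}$, with essential norm at most $\rho_N$ by Lemma~\ref{lem:blocks}. By \eqref{eq:weak}, restriction to a closed invariant subspace does not increase the essential norm.
\end{proof}

\subsection{The eigenspaces are intrinsic}
Each row of \eqref{eq:matrix} yields a regularity statement.

\begin{lemma}\label{lem:reg}
Let $|z|>\rho_N$ and $(z-R)u=f$.
\begin{enumerate}[(i)]
\item If $u\in V$ and $f\in\mc B_N$, then $u\in\mc B_N$.
\item If $u\in\mc B_N$ and $f\in V$, then $u\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocks}, for all $r\geq N$ the operators $z-RB_u$ on $H^{-r}$ and $z-B_sR$ on $H^r$ are Fredholm of index $0$. Hence Lemma~\ref{lem:index} applies to both.

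(i) Here $B_su$ is smooth, so $(z-RB_u)u=f+RB_su\in H^{-N}$. As $u\in H^{-r}$ for some $r\geq N$, we get $u\in H^{-N}$.

(ii) Here $B_su\in H^N$, and $(z-B_sR)B_su=B_sf+B_sRB_uu$ is smooth. So $B_su$ is smooth, and $\WF(u)\subset\WF(B_u)$. From $zu=Ru+f$ we also get $\WF(u)\subset\Sigma$. Thus $\WF(u)\subset\Gamma_u$.

Let $m<\infty$ be the supremum of $|\xi_s|/|\xi|$ over $\WF(u)$, with $m=0$ if $u$ is smooth. If $\eta\in\WF(u)$ and $\eta_s\neq0$, then $\eta\notin\WF(f)$, so $\eta\in\WF(Ru)$. By Lemma~\ref{lem:wf}, $\eta=\Phi_A\xi$ with $A\in\supp\psi$ and $\xi\in\WF(u)\subset\Gamma_u$. Now \eqref{eq:cones} gives $|\eta_s|/|\eta|\leq\theta^2|\xi_s|/|\xi|$. Therefore $m\leq\theta^2m$, so $m=0$ and $u\in V$.
\end{proof}

\begin{prop}\label{prop:spec}
The spaces $F_z\subset V$, $z\neq0$, have the following properties.
\begin{enumerate}[(i)]
\item For each $\varepsilon>0$ the space $\bigoplus_{|z|\geq\varepsilon}F_z$ is finite dimensional.
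\item The operator $z-R$ is bijective on $V/F_z$.
\item Let $\mc Y$ be a Banach space with continuous inclusions $C^\infty\subset\mc Y\subset C^{-\infty}$, on which $R$ is bounded with $\|R\|_{\ess,\mc Y}<|z|$. Then the Riesz projector $\Pi$ of $R$ on $\mc Y$ at $z$ satisfies $\Pi(C^\infty)=F_z$.
\end{enumerate}
\end{prop}
\begin{proof}
If $|z|>\rho_N$, Lemma~\ref{lem:reg} and induction on $k$ show that $(z-R)^k$ has the same kernel in $V$ as in $\mc B_N$. So $F_z$ is the generalized eigenspace of $R$ on $\mc B_N$. Taking $\rho_N<\varepsilon$ in Proposition~\ref{prop:qc} gives (i).

(ii) Injectivity follows from the definition of $F_z$. Given $f\in V$, choose $N$ with $f\in\mc B_N$ and $\rho_N<|z|$. The Riesz decomposition of $\mc B_N$ gives $f=f_0+(z-R)u$ with $f_0\in F_z$ and $u\in\mc B_N$. Then $u\in V$ by Lemma~\ref{lem:reg}(ii).

(iii) Choose $N$ with $\rho_N<|z|$. For $f\in C^\infty$ and large $|w|$, the distribution $(w-R)^{-1}f$ equals $\sum_{k\geq0} w^{-k-1}R^kf$, whether it is computed in $\mc Y$ or in $\mc B_N$. The two meromorphic continuations in $w$ then agree, and so do their residues $\Pi f$ at $z$. We may thus assume $\mc Y=\mc B_N$. Then $\Pi$ is a projector onto the finite dimensional space $F_z$, and it suffices to approximate each $u\in F_z$ in $\mc B_N$ by smooth sections.

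Take $Q\in\Psi^0$ with $\WF(Q)\cap\WF(B_s)=\WF(1-Q)\cap E_u^*=\emptyset$, and smooth $f_n\to u$ in $H^{-N}$. The sections $(1-Q)u+Qf_n$ are smooth. They converge to $u$ in $\mc B_N$ because $Q:H^{-N}\to\mc B_N$ is bounded.
\end{proof}

\subsection{Discreteness and location of the resonances}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\Omega\subset\acs$ be bounded. Choose $\psi_0$ with support so small that $|\hat\psi_0|\geq1/2$ on $\Omega$. By \eqref{eq:growth} there is $\varepsilon>0$ with $|\hat\psi|\geq\varepsilon$ on $\Omega$. By Proposition~\ref{prop:spec}(i) and (ii), Proposition~\ref{prop:koszul} applies to $\mc V=V$ and every $\lambda\in\Omega$. This proves (i) and (ii). By \eqref{eq:states}, each resonance in $\Omega$ is a joint eigenvalue of $-\X$ on the finite dimensional space $\bigoplus_{|z|\geq\varepsilon}F_z$. This proves (iii).

If $|z|>\|R\|_{\mc L(L^p)}$, the Riesz projector at $z$ on $L^p$ is zero, so $F_z=0$ by Proposition~\ref{prop:spec}(iii). By \eqref{eq:states} and \eqref{eq:growth}, a resonance $\lambda\in\Omega$ therefore satisfies
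\[
\tfrac12e^{T\Re\lambda(A_0)}\leq|\hat\psi(\lambda)|\leq C\|U(TA_0)\|_{\mc L(L^p)}.
\]
This holds for every $A_0\in\W$ and all large $T$, so $\Re\lambda(A_0)\leq C_{L^p}(A_0)$. In the scalar case $U(A)$ is an isometry of $L^\infty$, so $C_{L^\infty}=0$.
\end{proof}

\subsection{A Fredholm complex on a Hilbert space}
Proposition~\ref{prop:koszul} need not apply to $\mc B_N$, since the $U(\mu)$ need not preserve it. Averaging the norm removes this obstacle.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $L>0$ such that $e^{-L|A|}\|U(A)\|^2_{\mc L(H^r)}$ is integrable on $\fa$ for $r=N$ and for $r=-N-1$. For $u\in H^{-N}$ set
\[
\|u\|^2_{\mc H_N}:=\int_\fa e^{-L|A|}\|U(A)u\|^2_{\mc B_N}\,dA\in[0,\infty],
\]
where $\|\cdot\|_{\mc B_N}=\infty$ outside $\mc B_N$. Then $C^{-1}\|u\|_{H^{-N}}\leq\|u\|_{\mc H_N}\leq C\|u\|_{H^N}$; for the lower bound, integrate over $|A|\leq1$. The function $\|\cdot\|_{\mc B_N}$ is lower semicontinuous on $H^{-N}$, and by Fatou's lemma so is $\|\cdot\|_{\mc H_N}$. Hence the elements of finite norm form a Hilbert space. Let $\mc H_N$ be the closure of $C^\infty$ in it. This space does not depend on $A_0$, $T$ or $\psi_0$. A change of variables gives $\|U(A)\|_{\mc L(\mc H_N)}\leq e^{L|A|/2}$. By density $U$ is strongly continuous on $\mc H_N$, and all $U(\mu)$ are bounded on it.

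(i) Let $u\in\mc D(\mc H_N)$, and let $\phi_n\in C_c^\infty(\fa)$ be an approximate identity. Then $U(\phi_n)u\to u$ in the graph norm. By \eqref{eq:ibp}, $U(\phi_n)$ is bounded from $\mc H_N\otimes\Lambda$ to $\mc D(\mc H_N)$, and it preserves smoothness. So each $U(\phi_n)u$ is a limit of smooth sections in the graph norm.

(ii) Choose $\psi_0$ with $\hat\psi_0(\lambda)\neq0$. By \eqref{eq:growth} and the assumption on $\lambda$, we can take $T$ so large that $z=\hat\psi(\lambda)$ satisfies $|z|>\rho_N$. Fix $\rho\in(\rho_N,|z|)$. There is $C$ such that
\[
\|Rv\|_{\mc B_N}\leq\rho\|v\|_{\mc B_N}+C\|v\|_{H^{-N-1}},\qquad v\in\mc B_N.
\]
Otherwise there would be unit vectors $v_n\in\mc B_N$ with $\|Rv_n\|_{\mc B_N}>\rho$ and $v_n\to0$ in $H^{-N-1}$. They would tend to $0$ weakly in $\mc B_N$, contradicting Proposition~\ref{prop:qc} and \eqref{eq:weak}. Taking $v=U(A)u$ and applying Minkowski's inequality in $L^2(e^{-L|A|}dA)$, we get
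\[
\|Ru\|_{\mc H_N}\leq\rho\|u\|_{\mc H_N}+C'\|u\|_{H^{-N-1}},\qquad u\in\mc H_N.
\]
The inclusion $\mc H_N\subset H^{-N-1}$ is compact, so $\|R\|_{\ess,\mc H_N}\leq\rho<|z|$ by \eqref{eq:weak}.

By Proposition~\ref{prop:spec}(iii) and the density of $C^\infty$, the Riesz projector of $R$ on $\mc H_N$ at $z$ has range $F_z$. Thus $F_z\subset\mc H_N$, and $z-R$ is bijective on $\mc H_N/F_z$. Proposition~\ref{prop:koszul} now gives
\[
\Coh^j_\lambda(\mc H_N)\cong\Coh^j_\lambda(F_z)\cong\Coh^j_\lambda(V).
\]
Finally, $d_{\X+\lambda}$ is a bounded map from the Hilbert space $\mc D(\mc H_N)$ to its own kernel. Its range has finite codimension there, and is therefore closed.
\end{proof}

\appendix

\section{Tools from microlocal and functional analysis}\label{sec:tools}

\subsection{Pseudodifferential operators}
We use only the classical calculus, see \cite[Section 18.1]{Hor} and \cite{Shu}. We denote by $\Psi^r$ the classical pseudodifferential operators of order $r$ on $E$. For $P\in\Psi^r$ one has $\WF(Pu)\subset\WF(P)\cap\WF(u)$. If $Pu\in H^{r'}$, then $u$ is microlocally in $H^{r+r'}$ where the principal symbol of $P$ is invertible. For disjoint closed cones $\Gamma_0,\Gamma_1$ there is $Q\in\Psi^0$, with scalar principal symbol taking values in $[0,1]$, such that $\WF(Q)\cap\Gamma_0=\WF(1-Q)\cap\Gamma_1=\emptyset$.

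If $\nabla$ is a Hermitian connection on $E$, then $D^r:=(1+\nabla^*\nabla)^{r/2}$ lies in $\Psi^r$ and has principal symbol $|\xi|^r$. We set $\|u\|_{H^r}:=\|D^ru\|_{L^2}$. A continuous operator on $C^{-\infty}$ is \emph{smoothing} if its range lies in $C^\infty$. By the closed graph theorem and Rellich's theorem, it is then compact between any two Sobolev spaces.

We need Egorov's theorem only as the invariance of the calculus under changes of coordinates and of frames. If $P\in\Psi^r$ has scalar principal symbol $p$, then $U(-A)PU(A)\in\Psi^r$ has principal symbol $p\circ\Phi_A$. For any $P$, its wavefront set is $\Phi_{-A}(\WF(P))$, and all symbol estimates are locally uniform in $A$.

If $P\in\Psi^0$ has scalar principal symbol $p$, then
\begin{equation}\label{eq:symbol}
\|P\|_{\ess,L^2}\leq\sup|p|.
\end{equation}
Indeed, for $c>\sup|p|$ let $Q\in\Psi^0$ have principal symbol $(c^2-|p|^2)^{1/2}$. Then $P^*P+Q^*Q-c^2$ lies in $\Psi^{-1}$ and is compact, and \eqref{eq:weak} below applies.

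\subsection{Essential norms and Fredholm operators}
On a separable Hilbert space $\mc Y$,
\begin{equation}\label{eq:weak}
\|K\|_{\ess,\mc Y}=\sup\Big\{\limsup_{n\to\infty}\|Ku_n\|\ \Big|\ \|u_n\|\leq1,\ u_n\to0\text{ weakly}\Big\}.
\end{equation}
The inequality $\geq$ holds because compact operators send weakly null sequences to null sequences. For the converse, let $\pi_n$ be orthogonal projectors of finite rank increasing to the identity, and choose $u_n\in\ker\pi_n$ with $\|u_n\|\leq1$ and $\|Ku_n\|\geq\|K(1-\pi_n)\|-1/n$.

We also use the Riesz theory of a bounded operator $K$ on a Banach space $\mc Y$, a consequence of the analytic Fredholm theorem \cite[Appendix C]{DZ19}. In the region $|z|>\|K\|_{\ess,\mc Y}$, the operator $z-K$ is Fredholm of index $0$ and $(z-K)^{-1}$ is meromorphic. Its residue at a point $z$ is the \emph{Riesz projector}. It has finite rank, its range is the generalized eigenspace of $K$ at $z$, and $z-K$ is invertible on its kernel.

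The last fact is well known, and we include its proof.

\begin{lemma}\label{lem:index}
Let $r\leq r'$. Let $P$ be Fredholm of index $0$ on $H^r$, and assume that it restricts to a Fredholm operator of index $0$ on $H^{r'}$. If $u\in H^r$ and $Pu\in H^{r'}$, then $u\in H^{r'}$.
\end{lemma}
\begin{proof}
By the snake lemma, $P$ has index $0$ on the vector space $H^r/H^{r'}$. The subspace $PH^r+H^{r'}$ is dense in $H^r$. It is also closed, since it contains the closed subspace $PH^r$ of finite codimension. So $P$ is surjective on $H^r/H^{r'}$, and hence injective.
\end{proof}

\begin{thebibliography}{BGHW25}

\bibitem[AB22]{AB} A. Adam and V. Baladi, \emph{Horocycle averages on closed manifolds and transfer operators}, Tunis. J. Math. \textbf{4} (2022); arXiv:1809.04062.

\bibitem[BT07]{BT07} V. Baladi and M. Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier \textbf{57} (2007), 127--154.

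\bibitem[BT08]{BT08} V. Baladi and M. Tsujii, \emph{Dynamical determinants and spectrum for hyperbolic diffeomorphisms}, Contemp. Math. \textbf{469} (2008), 29--68.

\bibitem[DZ16]{DZ16} S. Dyatlov and M. Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 543--577.

\bibitem[DZ19]{DZ19} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[FRS08]{FRS08} F. Faure, N. Roy and J. Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. \textbf{1} (2008), 35--81.

\bibitem[FS11]{FS11} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. \textbf{308} (2011), 325--364.

\bibitem[BGHW25]{BGHW} Y. Guedes Bonthonneau, C. Guillarmou, J. Hilgert and T. Weich, \emph{Ruelle-Taylor resonances of Anosov actions}, J. Eur. Math. Soc. \textbf{27} (2025), 3085--3147. Numbering refers to arXiv:2007.14275.

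\bibitem[BGW21]{BGW} Y. Guedes Bonthonneau, C. Guillarmou and T. Weich, \emph{SRB measures for Anosov actions}, arXiv:2103.12127.

\bibitem[BLW26]{BLW} Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, \emph{The spectrum of Anosov representations}, arXiv:2603.24519.

\bibitem[HKW26]{HKW} J. Hilgert, D. Kahl and T. Weich, \emph{Spectral theory for transfer operators on compact quotients of Euclidean buildings}, arXiv:2603.26949.

\bibitem[HWW21]{HWW} J. Hilgert, T. Weich and L. L. Wolf, \emph{Higher rank quantum-classical correspondence}, arXiv:2103.05667.

\bibitem[H\"or85]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[Hum25]{Hum} T. Humbert, \emph{Measure of maximal entropy for minimal Anosov actions}, arXiv:2503.03457.

\bibitem[Mor26]{Mor} A. Morescalchi, \emph{Pollicott-Ruelle resonances on flag manifolds}, arXiv:2604.25006.

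\bibitem[Shu01]{Shu} M. A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem[Tay70]{Tay70} J. L. Taylor, \emph{A joint spectrum for several commuting operators}, J. Funct. Anal. \textbf{6} (1970), 172--191.

\end{thebibliography}

\end{document}
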